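\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Herz-Schur multipliers and nuclearity]{A short proof of the Herz-Schur characterisation of nuclear crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKee, Skalski, Todorov and Turowska proved that a reduced crossed product $A\rtimes_{\alpha,r}G$ by a discrete group is nuclear if and only if its identity map can be approximated by contractive, completely positive Herz-Schur multipliers of finite rank. We prove this by writing down the multipliers as compositions of two completely positive contractions through a matrix algebra. The argument needs neither Schur multipliers nor a dilation or averaging theorem. We also give brief proofs of their Stinespring-type, transference and Haagerup property theorems.
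\end{abstract}

\subjclass[2020]{Primary: 46L55, Secondary: 43A35, 46L05}
\keywords{Herz-Schur multipliers; $C^*$-crossed products; nuclearity}

\maketitle

\section{Introduction}

\noindent
Approximation properties of the reduced $C^*$-algebra of a discrete group $G$ can often be read off from functions on $G$. The model is Lance's theorem \cite{lance}: $C^*_r(G)$ is nuclear precisely when $G$ is amenable, that is, when the constant function $1$ is a pointwise limit of finitely supported positive definite functions. Such functions act on $C^*_r(G)$ as Herz-Schur multipliers; see \cite[Chapter 12]{bo} for other results of this kind.

Multipliers of a crossed product $B=A\rtimes_{\alpha,r}G$ were studied by B\'edos and Conti \cite{bc} and by McKee, Todorov and Turowska \cite{mtt}. In \cite{mstt}, McKee, Skalski, Todorov and Turowska described the completely positive ones and used them to characterise the Haagerup property and the nuclearity of $B$. The nuclearity theorem, \cite[Theorem 4.3]{mstt}, is our main concern. It was later extended to Fell bundles by He \cite{he}, and analogues for exactness and the strong operator approximation property appear in \cite{mt}.

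The substantial half of that theorem produces multipliers from the nuclearity of $B$. In \cite{mstt}, approximating maps are first perturbed and renormalised so that their ranges consist of finite sums $\sum a_t\lambda_t$, and are then averaged. Complete positivity of the averages is deduced from Stinespring's theorem, a characterisation of completely positive Schur $A$-multipliers, and a transference theorem. He \cite{he} also begins by developing Schur multipliers and transference. As in the group case, one could justify the averaging by Fell's absorption principle instead.

We do not need to know that averaging preserves complete positivity. Nuclearity supplies approximations of the form $x\mapsto\xi^*\theta(x)\xi$, where $\theta(x)$ is a \emph{scalar} matrix and $\xi$ is a column over $B$. Approximate $\xi$ by a finite sum $\sum_t\xi_t$, with the entries of $\xi_t$ in $A\lambda_t^*$, and let $P_r$ be the projection of $B$ onto $A\lambda_r$. The required multiplier is then
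\[
 S(x)=\sum_{s,t}\xi_s^*\,\theta\big(P_{st^{-1}}(x)\big)\,\xi_t .
\]
Complete positivity, contractivity, finite support and finite rank can all be read off this formula. It also shows that the multipliers themselves factor through matrix algebras, which is more than is asserted in \cite{mstt}.

The ingredients are familiar. The column $\xi$ comes from the usual proof of Choi's criterion \cite[Proposition 1.5.12]{bo}. Compressing to a finite subset of $G$ and reassembling is the standard treatment of amenable actions \cite[Sections 4.2--4.3]{bo}, and sums of a similar shape define Exel's approximation property \cite{exel}. The effect of $S$ on each $A\lambda_r$ is that of the average used in \cite{bc,mstt}. Our contribution is the direct construction of $S$ in factorised form. The one deep result we quote is the Choi-Effros-Kirchberg theorem. It is also used in \cite{mstt}, and the case of the trivial group already requires it.

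The paper is arranged as follows. Section \ref{s_cp} starts with two elementary lemmas on crossed products, and continues with the Stinespring-type and transference theorems of \cite{mstt}. Section \ref{s_h} treats the Haagerup property. These three theorems are included so that all four principal results of \cite{mstt} are covered; for them we shorten the original arguments without changing the strategy. The nuclearity theorem is proved in Section \ref{s_n}, \emph{which can be read immediately after Lemma \ref{l_graded}}.

Except in Section \ref{s_h}, $C^*$-algebras need not be unital, and no countability assumptions are made anywhere. We write $\otimes$ for the minimal tensor product and $CB(\cdot,\cdot)$ for spaces of completely bounded maps, and abbreviate `completely positive contraction' to \emph{cpc}. For a finite set $K$, $M_K(D)$ is the algebra of $K\times K$ matrices over $D$, and $\theta^{(K)}$ is the entrywise amplification of a map $\theta$. A column $\xi\in D^N$ has norm $\|\xi^*\xi\|^{1/2}$. We use the standard fact that a completely positive map $\Psi$ on a $C^*$-algebra with approximate unit $(u_j)$ satisfies
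\begin{equation}\label{eq_norm}
 \|\Psi\|_{\cb}=\lim_j\|\Psi(u_j)\|.
\end{equation}

\section{Completely positive Herz-Schur multipliers}\label{s_cp}

\noindent
Fix a non-degenerate $C^*$-algebra $A\subseteq\cl B(H)$ and an action $\alpha$ of a discrete group $G$ on $A$. On $\ell^2(G)\otimes H$ put
\[
 \pi(a)(\delta_s\otimes h)=\delta_s\otimes\alpha_{s^{-1}}(a)h,\qquad
 \lambda_r(\delta_s\otimes h)=\delta_{rs}\otimes h .
\]
We identify $A$ with $\pi(A)$, so that $\lambda_ra\lambda_r^*=\alpha_r(a)$. The spaces $B_r=A\lambda_r$ satisfy $B_sB_t\subseteq B_{st}$ and $B_r^*=B_{r^{-1}}$. Their linear span is denoted by $B_{\fin}$, and its norm closure is the reduced crossed product $B=A\rtimes_{\alpha,r}G$.

Let $(x_{s,t})_{s,t\in G}$ be the operator matrix of $x\in B$. We have
\begin{equation}\label{eq_entries}
 (a\lambda_r)_{s,t}=\begin{cases}\alpha_{s^{-1}}(a)&\text{if } st^{-1}=r,\\ 0&\text{otherwise.}\end{cases}
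\end{equation}
Thus all entries of elements of $B$ lie in $A$, and for finite $K\subseteq G$ the compression $C_K(x)=(x_{s,t})_{s,t\in K}$ is a cpc from $B$ to $M_K(A)$. Also, $P_r(x)=x_{e,r^{-1}}\lambda_r$ defines a contractive projection of $B$ onto $B_r$ which annihilates $B_t$ for $t\neq r$. The map $\cl E=P_e$ is the usual conditional expectation onto $A$.

\begin{lemma}\label{l_gamma}
For every finite $K\subseteq G$, the map
\[
 \Gamma_K:B\to M_K(B),\qquad \Gamma_K(x)=\big(P_{st^{-1}}(x)\big)_{s,t\in K},
\]
is a cpc.
\end{lemma}
\begin{proof}
By \eqref{eq_entries}, $P_{st^{-1}}(x)=\lambda_sx_{s,t}\lambda_t^*$ for $x=a\lambda_r$, and hence for all $x\in B$. So $\Gamma_K$ is $C_K$ followed by conjugation by the unitary $\mathrm{diag}(\lambda_s)_{s\in K}$.
\end{proof}

A bounded function $F:G\to CB(A)$ is a \emph{Herz-Schur multiplier} if $a\lambda_r\mapsto F(r)(a)\lambda_r$ extends to a completely bounded map $S_F$ on $B$. It is called \emph{completely positive} if $S_F$ is.

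\begin{lemma}\label{l_graded}
A completely positive map $S:B\to B$ is of the form $S_F$ if and only if $S(B_r)\subseteq B_r$ for all $r\in G$. In that case $\|S_F\|_{\cb}=\|F(e)\|_{\cb}$.
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency put $F(r)(a)=S(a\lambda_r)\lambda_r^*$, and note that $\|F(r)\|_{\cb}\leq\|S\|_{\cb}$. The norm equality follows from \eqref{eq_norm}, since an approximate unit of $A$ is one for $B$.
\end{proof}

We turn to Schur multipliers, which will not be used in Section \ref{s_n}. Let $X$ be a non-empty set, and let $\cl K$ be the algebra of compact operators on $\ell^2(X)$, with matrix units $e_{x,y}$. A bounded function $\varphi:X\times X\to CB(A,\cl B(H))$ is a \emph{Schur $A$-multiplier} if $e_{x,y}\otimes a\mapsto e_{x,y}\otimes\varphi(x,y)(a)$ extends to a completely bounded map $S_\varphi:\cl K\otimes A\to\cl K\otimes\cl B(H)$. (The definition in \cite{mstt} starts from square summable kernels, and is equivalent by density.) It is \emph{of positive type} if $(\varphi(x_p,x_q)(a_{p,q}))_{p,q}\geq0$ whenever $x_1,\dots,x_m\in X$, with repetitions allowed, and $(a_{p,q})\in M_m(A)^+$.

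The next result is \cite[Theorem 2.6]{mstt}. The equivalence of (i) and (iii) is a form of the Kolmogorov decomposition of completely positive definite kernels \cite{bbls}.

\begin{theorem}\label{t_schur}
For a bounded function $\varphi:X\times X\to CB(A,\cl B(H))$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\varphi$ is of positive type;
\item $\varphi$ is a Schur $A$-multiplier and $S_\varphi$ is completely positive;
\item there are a non-degenerate $*$-representation $\rho$ of $A$ on a Hilbert space $L$ and a bounded function $V:X\to\cl B(H,L)$ with $\varphi(x,y)(a)=V(x)^*\rho(a)V(y)$ for all $x,y,a$.
\end{enumerate}
In this case $\|S_\varphi\|_{\cb}=\sup_x\|\varphi(x,x)\|_{\cb}$, and the entrywise extension of $S_\varphi$ to $\cl B(\ell^2(X))\otimes A$ is completely positive.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) Let $K\subseteq X$ be finite. Listing each point of $K$ exactly $n$ times in the definition of positive type shows that the entrywise action of $\varphi$ on $M_K(A)$ is $n$-positive, for every $n$. By \eqref{eq_norm}, applied to the approximate unit $(1\otimes u_j)$, its completely bounded norm is $\max_{x\in K}\|\varphi(x,x)\|_{\cb}$. The algebras $M_K(A)$ increase with $K$ and have dense union in $\cl K\otimes A$. This gives (ii) and the norm formula.

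(ii)$\Rightarrow$(iii) By Stinespring's theorem, $S_\varphi=W^*\sigma(\cdot)W$ for a non-degenerate representation $\sigma$ of $\cl K\otimes A$. Write $\sigma(k\otimes a)=\kappa(k)\rho(a)$, with $\kappa$ and $\rho$ commuting non-degenerate representations. Fix $o\in X$, let $J_xh=\delta_x\otimes h$, and put $V(x)=\kappa(e_{o,x})WJ_x$. Then $\|V(x)\|\leq\|W\|$ and
\[
 V(x)^*\rho(a)V(y)=J_x^*S_\varphi(e_{x,y}\otimes a)J_y=\varphi(x,y)(a).
\]

(iii)$\Rightarrow$(i) The matrix to be tested is $D^*(\rho(a_{p,q}))_{p,q}D$, where $D=\bigoplus_pV(x_p)$. Likewise, with $D=\bigoplus_{x\in X}V(x)$, the entrywise extension is the completely positive map $D^*(\id\otimes\rho)(\cdot)D$.
\end{proof}

For a bounded function $F:G\to CB(A)$ and a completely positive map $\Phi$ on $B$, set
\[
 \cl N(F)(s,t)=\alpha_{s^{-1}}\circ F(st^{-1})\circ\alpha_s,\qquad
 h_\Phi(r)(a)=\cl E\big(\Phi(a\lambda_r)\lambda_r^*\big).
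\]
The following combines \cite[Theorem 2.8 and Proposition 3.4]{mstt}; its last assertion goes back to \cite{bc}.

\begin{theorem}\label{t_transfer}
For a bounded function $F:G\to CB(A)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $F$ is a completely positive Herz-Schur multiplier;
\item $\cl N(F)$ is of positive type;
\item $\cl N(F)$ is a Schur $A$-multiplier and $S_{\cl N(F)}$ is completely positive.
\end{enumerate}
In this case $\|S_F\|_{\cb}=\|S_{\cl N(F)}\|_{\cb}=\|F(e)\|_{\cb}$. The conditions hold for $F=h_\Phi$ whenever $\Phi:B\to B$ is completely positive.
\end{theorem}
\begin{proof}
Let $\Phi$ be completely positive. Since $\alpha_{s^{-1}}(\cl E(x))=\cl E(\lambda_s^*x\lambda_s)$, we have
\[
 \cl N(h_\Phi)(s,t)(a)=\cl E\big(\lambda_s^*\,\Phi(\lambda_sa\lambda_t^*)\,\lambda_t\big).
\]
So $\cl N(h_\Phi)$ acts on a matrix by conjugating it by a diagonal unitary, applying $\Phi$, conjugating back and applying $\cl E$. Each step preserves positivity, and hence $h_\Phi$ satisfies (ii). As $h_{S_F}=F$, this also proves (i)$\Rightarrow$(ii). Theorem \ref{t_schur} gives (ii)$\Rightarrow$(iii).

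Assume (iii). By \eqref{eq_entries}, $C_K\circ S_F=S_{\cl N(F)}\circ C_K$ on $B_{\fin}$. The maps $C_K$ jointly determine the norm and the order of every $M_n(B)$. Hence $S_F$ is completely bounded, the identity extends to $B$, and $S_F$ is completely positive. The norms are given by Lemma \ref{l_graded} and Theorem \ref{t_schur}.
\end{proof}

\section{The Haagerup property}\label{s_h}

\noindent
Here $A$ is unital, $\tau$ is an $\alpha$-invariant faithful tracial state on $A$, and $B$ carries the trace $\tau'=\tau\circ\cl E$. If a map $\Phi$ is bounded for the $L^2$-norm of the relevant trace, $T_\Phi$ denotes its extension to the $L^2$-space. By the Kadison-Schwarz inequality, $T_\Phi$ exists and is a contraction when $\Phi$ is unital, completely positive and $\tau'\circ\Phi\leq\tau'$. Following Dong \cite{dong}, $(B,\tau')$ has the \emph{Haagerup property} if there is a net $(\Phi_i)$ of such maps with each $T_{\Phi_i}$ compact and $T_{\Phi_i}\to1$ strongly. The next definition and theorem are \cite[Definition 3.3 and Theorem 3.8]{mstt}.

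\begin{definition}\label{d_h}
The system $(A,G,\alpha,\tau)$ has the \emph{Haagerup property} if there is a net $(F_i)$ of completely positive Herz-Schur multipliers such that
\begin{enumerate}[(a)]
\item $F_i(e)$ is unital and $\tau\circ F_i(e)\leq\tau$;
\item each $T_{F_i(t)}$ is compact, and $t\mapsto\|T_{F_i(t)}\|$ vanishes at infinity for each $i$;
\item $\|F_i(t)(a)-a\|_{2,\tau}\to0$ for all $t\in G$ and $a\in A$.
\end{enumerate}
\end{definition}

\begin{theorem}
The system $(A,G,\alpha,\tau)$ has the Haagerup property if and only if $(B,\tau')$ does.
\end{theorem}
\begin{proof}
The maps $a\mapsto a\lambda_t$ extend to isometries $U_t:L^2(A,\tau)\to L^2(B,\tau')$ whose ranges are orthogonal and span a dense subspace. Their adjoints satisfy $U_t^*x=\cl E(x\lambda_t^*)$ for $x\in B$.

Let $(F_i)$ be as in Definition \ref{d_h}. By (a), $S_{F_i}$ is unital and $\tau'\circ S_{F_i}=\tau\circ F_i(e)\circ\cl E\leq\tau'$. So $T_{S_{F_i}}$ is a contraction, and it equals $\bigoplus_tT_{F_i(t)}$. (In particular, (a) guarantees that the operators in (b) exist.) These direct sums are compact by (b) and tend strongly to $1$ by (c).

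Conversely, let $(\Phi_i)$ implement the Haagerup property of $(B,\tau')$. By Theorem \ref{t_transfer}, $F_i=h_{\Phi_i}$ is a completely positive Herz-Schur multiplier, and (a) holds because $F_i(e)=\cl E\circ\Phi_i|_A$. We have $T_{F_i(t)}=U_t^*T_{\Phi_i}U_t$, which gives compactness and (c). As $t\to\infty$, the contractions $U_t^*$ tend to $0$ pointwise, hence uniformly on compact sets. Thus $\|U_t^*T_{\Phi_i}\|\to0$, which completes the proof of (b).
\end{proof}

\section{Nuclearity}\label{s_n}

\noindent
A $C^*$-algebra $D$ is \emph{nuclear} if its algebraic tensor product with any $C^*$-algebra carries only one $C^*$-norm. By the theorem of Choi, Effros and Kirchberg (\cite{ce,kirchberg}; see also \cite[Theorem 3.8.7]{bo}), each of the following is equivalent to nuclearity:
\begin{enumerate}
\item[(N1)] $\id_D$ is a point-norm limit of cpcs of finite rank;
\item[(N2)] $\id_D$ is a point-norm limit of compositions of cpcs $D\to M_n(\mathbb C)\to D$.
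\end{enumerate}
We return to an arbitrary $C^*$-algebra $A$, and recall \cite[Definition 4.1]{mstt}.

\begin{definition}\label{d_n}
The system $(A,G,\alpha)$ is \emph{nuclear} if there is a net $(F_i)$ of finitely supported, completely positive Herz-Schur multipliers such that $\|F_i(e)\|_{\cb}\leq1$, each $F_i(r)$ has finite rank, and $\|F_i(r)(a)-a\|\to0$ for all $r\in G$ and $a\in A$.
\end{definition}

\begin{theorem}\label{t_main}
Let $\alpha$ be an action of a discrete group $G$ on a $C^*$-algebra $A$. The following are equivalent:
\begin{enumerate}[(i)]
\item $(A,G,\alpha)$ is nuclear;
\item $B=A\rtimes_{\alpha,r}G$ is nuclear.
\end{enumerate}
In this case the multipliers can be chosen so that each $S_{F_i}$ is a composition of two cpcs through a matrix algebra.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) The maps $S_{F_i}$ have finite rank and are cpcs by Lemma \ref{l_graded}. They converge to the identity on $B_{\fin}$, hence on $B$. So (N1) holds.

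(ii)$\Rightarrow$(i) Fix a finite set $\Omega\subseteq\bigcup_rB_r$ and $\varepsilon>0$. By (N2) there are cpcs $\theta_0:B\to M_n(\mathbb C)$ and $\psi:M_n(\mathbb C)\to B$ with $\|\psi(\theta_0(x))-x\|<\varepsilon$ for $x\in\Omega$. The matrix $(\psi(e_{p,q}))_{p,q}$ is positive, so it equals $c^*c$ for some $c\in M_n(B)$. Put $N=n^2$, list the entries of $c$ row by row as a column $\xi\in B^N$, and let $\theta:B\to M_N(\mathbb C)$ be the direct sum of $n$ copies of $\theta_0$. Then
\[
 \psi(\theta_0(x))=\sum_{k,p,q}c_{k,p}^*\,\theta_0(x)_{p,q}\,c_{k,q}=\xi^*\theta(x)\xi,
 \qquad \xi^*\xi=\psi(1).
\]
Therefore
\begin{equation}\label{eq_approx}
 \|\xi\|\leq1\quad\text{and}\quad\|\xi^*\theta(x)\xi-x\|<\varepsilon\quad(x\in\Omega).
\end{equation}
The unit ball of $B_{\fin}^N$ is dense in that of $B^N$, so we may replace $\xi$ by an element of $B_{\fin}^N$ while keeping \eqref{eq_approx}. Write $\xi=\sum_{t\in K}\xi_t$, with $K\subseteq G$ finite and $\xi_t\in(B_{t^{-1}})^N$, and note that $\xi_s^*m\xi_t\in B_{st^{-1}}$ for every scalar matrix $m$. Define
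\[
 S(x)=\sum_{s,t\in K}\xi_s^*\,\theta\big(P_{st^{-1}}(x)\big)\,\xi_t,\qquad x\in B.
\]
If $\eta$ is the column obtained by stacking the $\xi_t$, then $S$ is the composition
\begin{equation}\label{eq_factor}
 B\xrightarrow{\ \theta^{(K)}\circ\,\Gamma_K\ }M_K(M_N(\mathbb C))\xrightarrow{\ m\,\mapsto\,\eta^*m\eta\ }B .
\end{equation}
The first map is a cpc by Lemma \ref{l_gamma}. So is the second, because $\eta^*\eta=\sum_t\xi_t^*\xi_t=P_e(\xi^*\xi)$ has norm at most $1$. Thus $S$ is a cpc of finite rank. For $x\in B_r$,
\[
 S(x)=\sum_{st^{-1}=r}\xi_s^*\theta(x)\xi_t=P_r\big(\xi^*\theta(x)\xi\big).
\]
Hence $S(B_r)\subseteq B_r$, and $S(B_r)=\{0\}$ unless $r\in KK^{-1}$. By Lemma \ref{l_graded}, $S=S_F$ for a finitely supported, completely positive Herz-Schur multiplier $F$ with values of finite rank and $\|F(e)\|_{\cb}\leq1$. Finally, if $x=a\lambda_r\in\Omega$, then
\[
 \|F(r)(a)-a\|=\|S(x)-x\|=\big\|P_r\big(\xi^*\theta(x)\xi-x\big)\big\|<\varepsilon
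\]
by \eqref{eq_approx}. The multipliers so obtained, indexed by the pairs $(\Omega,\varepsilon)$, form the required net.
\end{proof}

\begin{remarks}
{\rm {\bf (i)} The factorisation \eqref{eq_factor} recovers the known fact that the quotient map $q:A\rtimes_\alpha G\to B$ from the full crossed product is injective when $B$ is nuclear (see \cite[Theorem 25.11]{exelbook}). Read the entries of $\eta$, which are finite sums, in $A\rtimes_\alpha G$. The norm of $\eta^*\eta\in A$ is unchanged, so \eqref{eq_factor} becomes a cpc $\tilde S:B\to A\rtimes_\alpha G$. The contractions $\tilde S\circ q$ act on finite sums by the multipliers $F$, and so converge pointwise to the identity. Hence $\ker q=\{0\}$.

\smallskip

\noindent{\bf (ii)} The proof of Theorem \ref{t_main} also applies to the reduced $C^*$-algebra of a Fell bundle $(B_r)_{r\in G}$, the setting of \cite{he}, if completely positive multipliers are understood as completely positive maps preserving each $B_r$. Only Lemma \ref{l_gamma} needs a different justification. In that setting $\Gamma_K$ is the compression to $\ell^2(K)$ of the $*$-homomorphism $B\to B\otimes C^*_r(G)$ which sends $b\in B_r$ to $b\otimes\lambda_r$; see \cite[Section 18]{exelbook}.}
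\end{remarks}

\begin{thebibliography}{99}

\bibitem{bbls} S. D. Barreto, B. V. R. Bhat, V. Liebscher and M. Skeide, \emph{Type I product systems of Hilbert modules}, J. Funct. Anal. 212 (2004), 121--181.

\bibitem{bc} E. B\'edos and R. Conti, \emph{The Fourier-Stieltjes algebra of a $C^*$-dynamical system}, Internat. J. Math. 27 (2016), 1650050.

\bibitem{bo} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{ce} M.-D. Choi and E. G. Effros, \emph{Nuclear $C^*$-algebras and the approximation property}, Amer. J. Math. 100 (1978), 61--79.

\bibitem{dong} Z. Dong, \emph{Haagerup property for $C^*$-algebras}, J. Math. Anal. Appl. 377 (2011), 631--644.

\bibitem{exel} R. Exel, \emph{Amenability for Fell bundles}, J. Reine Angew. Math. 492 (1997), 41--73.

\bibitem{exelbook} R. Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Math. Surveys Monogr. 224, Amer. Math. Soc., 2017.

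\bibitem{he} W. He, \emph{Herz-Schur multipliers of Fell bundles}, arXiv:2001.07051.

\bibitem{kirchberg} E. Kirchberg, \emph{$C^*$-nuclearity implies CPAP}, Math. Nachr. 76 (1977), 203--212.

\bibitem{lance} E. C. Lance, \emph{On nuclear $C^*$-algebras}, J. Funct. Anal. 12 (1973), 157--176.

\bibitem{mstt} A. McKee, A. Skalski, I. G. Todorov and L. Turowska, \emph{Positive Herz-Schur multipliers and approximation properties of crossed products}, Math. Proc. Cambridge Philos. Soc. 165 (2018), 511--532; arXiv:1705.03300.

\bibitem{mtt} A. McKee, I. G. Todorov and L. Turowska, \emph{Herz-Schur multipliers of dynamical systems}, Adv. Math. 331 (2018), 387--438.

\bibitem{mt} A. McKee and L. Turowska, \emph{Exactness and SOAP of crossed products via Herz-Schur multipliers}, J. Math. Anal. Appl. 496 (2021), 124812.

\end{thebibliography}

\end{document}
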